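\documentclass[10pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{{\cal A}}
\newcommand{\W}{{\cal W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{{\cal O}}
\newcommand{\qed}{\hspace*{\fill}$\blacksquare$\par\medskip}

\begin{document}

\title{A coupling proof of the Central Limit Theorem\\ for uniformly strong mixing measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Haydn says that the information function of a uniformly strong mixing
($\beta$-mixing) measure on a countable alphabet is asymptotically normal, with an
error $n^{-\kappa}$ for certain $\kappa<\frac1{10}$. We give a short proof. A coupling shows that
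the information function is additive in distribution up to a bounded error, and a geometric series
then reduces the variance, the higher moments and the limit law to sums of independent
variables. The proof needs weaker hypotheses than the original one and gives $\kappa=\frac29$.
One clause of the original statement, that infinite partitions have positive variance, is false.
We give a counterexample and replace the clause by a necessary and sufficient condition.
\end{abstract}

\section{Introduction}

Consider a measure preserving map $T$ of a probability space $(\Omega,\mu)$ and a
countable generating partition $\A$ of finite entropy. Write $A_n(x)$ for the atom of
$\A^n=\bigvee_{j=0}^{n-1}T^{-j}\A$ containing $x$, and $I_n(x)=-\log\mu(A_n(x))$ for the
information function. When $\mu$ is ergodic, $I_n/n$ tends almost surely to the entropy $h$
by the theorem of Shannon-McMillan-Breiman (see~\cite{Chu} for infinite partitions).
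Our subject is the distribution of $I_n-nh$ on the scale $\sqrt n$.

Ibragimov~\cite{Ibr} obtained a Central Limit Theorem (CLT) for finite partitions and strong mixing
measures whose conditional probabilities are regular enough for $I_n$ to be replaced by an ergodic
sum. Under assumptions of the same kind Philipp and Stout~\cite{PS} proved an almost sure invariance
principle. Haydn and Vaienti~\cite{HV} dispensed with regularity for $(\psi,f)$-mixing measures,
and Haydn~\cite{H1} did so for uniformly strong mixing measures and countable partitions, with a
polynomial rate of convergence. In~\cite{H2} he completed the variance and moment estimates
of~\cite{H1}, lowered the required mixing rate, and proved an almost sure invariance principle
under a stronger moment assumption. We know of no other proof of his CLT.

The argument of~\cite{H1,H2} begins with a level set estimate for
$\log\frac{\mu(B\cap C)}{\mu(B)\mu(C)}$, where $B$ and $C$ are cylinders separated by a gap
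that grows with their length. The entropy, the variance and the fourth moment are then treated
by three separate recursions, the last two of which need correlation estimates. A decomposition
into big and small blocks finally leads to independent variables, to which Stein's method is applied.

We replace all of this by two estimates in the Wasserstein distance.
Proposition~\ref{addition} says that $I_{m+n}$ is within a {\em bounded} distance of the sum of
independent copies of $I_m$ and $I_n$. It is the only place where mixing is used, and no gap
appears after it. Proposition~\ref{blocks} iterates this bound. The existence of the variance
and the moment bound follow from it in a few lines each, and the CLT follows from the classical
Berry-Esseen theorem. No result of~\cite{H1,H2} and no limit theorem for dependent variables is used.

Several ingredients are borrowed. Erasing a gap at a cost proportional to its length is a device
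of~\cite{HV,H1}, and Lemma~\ref{erase} is a variant of an inequality used there. Coupling a
$\beta$-mixing process to independent pieces goes back to Berbee~\cite{Ber}, and
Lemma~\ref{coupling} is the discrete case of Goldstein's maximal coupling~\cite{Gol}.
Both lemmas are proved below. Proposition~\ref{blocks} adapts the dyadic decomposition by which
Mathieu and Sisto~\cite{MS} prove a CLT for almost additive functions of independent variables.
Our contribution is Proposition~\ref{addition}, which uses all gap lengths at once, and the
observation that additivity in distribution is enough to run the dyadic argument.

Section~2 contains the statements and the counterexample. In Section~3 we prove the two
estimates and obtain the variance and the moments. Section~4 gives the rate in the CLT.

\section{Main results}

Throughout, $\A$ is a finite or countably infinite measurable generating partition, and
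$\|\cdot\|_a$ is the $L^a$-norm. We put
$$
K_w(\A)=\sum_{A\in\A}\mu(A)|\log\mu(A)|^w,\qquad H_n=\E(I_n),\qquad J_n=I_n-H_n,
$$
and $\sigma_n^2=\E(J_n^2)=K_2(\A^n)-H_n^2$, with $I_0=J_0=0$. The metric entropy is $h=\lim_nH_n/n$.

\subsection{Mixing}

\begin{definition}
The measure $\mu$ is {\em uniformly strong mixing} with rate $\psi$ if $\psi(\Delta)$ decreases to $0$ and
$$
\Big|\sum_{(B,C)\in{\cal S}}\big(\mu(B\cap C)-\mu(B)\mu(C)\big)\Big|\le\psi(\Delta)
$$
whenever $m,n,\Delta\ge1$ and ${\cal S}\subset\A^m\times T^{-m-\Delta}\A^n$.
\end{definition}

\noindent Collecting the positive and the negative terms separately gives the form we shall use:
\begin{equation}\label{mixing}
\sum_{B\in\A^m}\;\sum_{C\in T^{-m-\Delta}\A^n}|\mu(B\cap C)-\mu(B)\mu(C)|\le2\psi(\Delta).
\end{equation}

\subsection{Results}

Let $N$ be the standard normal distribution function and, for $\sigma>0$, let
$$
\Xi_n(t)=\mu\left(\left\{x\in\Omega:\frac{I_n(x)-nh}{\sigma\sqrt n}\le t\right\}\right).
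$$

\begin{theorem}\label{CLT}
Suppose that $\mu$ is uniformly strong mixing with $\psi(\Delta)=\OO(\Delta^{-p})$ and that
$K_w(\A)<\infty$, where $p,w>0$ and $q\ge2$ satisfy
\begin{equation}\label{exponents}
\frac1p+\frac1w<\frac1q.
\end{equation}
{\bf (I)} The limit $\sigma^2=\lim_{n\to\infty}\frac1n\big(K_2(\A^n)-H_n^2\big)$ exists and is finite, and
$$
H_n=nh+\OO(1),\qquad\sigma_n=\sigma\sqrt n+\OO(1).
$$
In particular $\sigma>0$ if and only if the sequence $\sigma_n$ is unbounded.\\
{\bf (II)} If $\sigma>0$ and $q\ge3$, there is a constant $C_0$ such that for all $n\ge1$
$$
\sup_t|\Xi_n(t)-N(t)|\le C_0n^{-\kappa},\qquad\kappa=\frac q{4q+2}.
$$
\end{theorem}

\noindent Taking $q=4$ we obtain:

\begin{corollary}\label{fourth}
Suppose that $K_w(\A)<\infty$ for some $w>4$ and that $\mu$ is uniformly strong mixing with
$\psi(\Delta)=\OO(\Delta^{-p})$ for some $p>4+\frac{16}{w-4}$. Then {\bf (I)} holds, and if $\sigma>0$ then
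$\sup_t|\Xi_n(t)-N(t)|=\OO(n^{-2/9})$.
\end{corollary}

\noindent The main theorem of~\cite{H1} (Theorem~2 in the arXiv version) assumes $w>4$ and
$p>8+\frac{24}{w-4}$; its restatement in~\cite{H2} assumes $p>6+\frac{20}{w-4}$. It asserts that
$\sigma^2$ exists and that, if $\sigma>0$, the error is $\OO(n^{-\kappa})$ for
$$
\kappa<\frac1{10}-\frac35\,\frac w{(p+2)(w-2)+6},
$$
and for all $\kappa<\frac1{10}$ when $\psi$ decays faster than every power. Corollary~\ref{fourth}
contains all of these assertions. The one remaining assertion, that $\sigma>0$ whenever $\A$ is
infinite, is refuted by Example~(II) below, and the criterion in part~(I) takes its place.

If $w>3$ and $\psi$ decays faster than every power, Theorem~\ref{CLT} gives every
$\kappa<\frac w{4w+2}$, and hence every $\kappa<\frac14$ if in addition $\A$ is finite.

\subsection{Examples}

In both examples $T$ is the one-sided shift on sequences $x=(x_0,x_1,\dots)$ of non-negative
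integers, and $\A$ is the infinite generating partition given by the value of $x_0$.

\vspace{2mm}

\noindent{\bf (I) Bernoulli shift:} If the symbols are independent, with positive weights and
$K_2(\A)<\infty$, then $\sigma_n^2=n\sigma_1^2$. Infinitely many weights cannot all be equal, so $\sigma>0$.

\vspace{2mm}

\noindent{\bf (II) A Markov shift with variance zero:} Let the transition probabilities be
$M_{i,0}=M_{i,i+1}=\frac12$ for $i\ge0$. The vector $\pi_i=2^{-i-1}$ is stationary. For the
resulting Markov measure $\mu(A_n(x))=\pi_{x_0}2^{-(n-1)}$ almost everywhere, that is
$$
I_n(x)=(n+x_0)\log2.
$$
Thus $K_w(\A)<\infty$ for all $w$, and $\sigma_n$ does not depend on $n\ge1$. Hence $\sigma=0$.

To check mixing, let $j<k$. The chain is at $j$ after $k$ steps exactly when its last $j+1$
steps are a jump to $0$ followed by $j$ steps up. So $(M^k)_{ij}=\pi_j$ for all $i$ and all $j<k$,
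which implies $\sum_j|(M^k)_{ij}-\pi_j|\le2\cdot2^{-k}$. By the Markov property the left side
of~(\ref{mixing}) equals
$$
\sum_i\pi_i\sum_j\big|(M^{\Delta+1})_{ij}-\pi_j\big|\le2^{-\Delta}.
$$
We may therefore take $\psi(\Delta)=2^{-\Delta}$, and all the hypotheses of~\cite{H1,H2} on
$\mu$ and $\A$ are satisfied.

\section{Variance and higher moments}

From now on the assumptions of Theorem~\ref{CLT} are in force. Constants may depend on
$\mu,T,\A,\psi,p,w,q$, but not on $m,n,\Delta,t$.

\subsection{Classical tools}

For real random variables $U,V\in L^q$, the Wasserstein distance $d(U,V)$ is the infimum of
$\|U'-V'\|_q$ over all pairs $(U',V')$ whose components have the laws of $U$ and $V$. The
infimum is attained and $d$ is a metric on laws~\cite[Lemma~8.1]{BF}. Clearly $d(U,V)$ bounds
$|\E U-\E V|$, and also $\big|\|U\|_a-\|V\|_a\big|$ for $1\le a\le q$. We write $U\oplus V$ for
the sum of independent copies of $U$ and $V$.

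We use two inequalities for a finite sum $S=\sum_i\xi_i$ of {\em independent} variables with mean
zero. The Marcinkiewicz-Zygmund inequality~\cite[Section~10.3]{CT}, followed by Minkowski's
inequality in $L^{q/2}$, gives
\begin{equation}\label{MZ}
\|S\|_q\le b_q\Big(\sum_i\|\xi_i\|_q^2\Big)^{1/2},
\end{equation}
where $b_q$ depends only on $q\ge2$. (For $q=4$, which is all that Corollary~\ref{fourth} needs,
expanding $\E S^4$ proves this with $b_4=3^{1/4}$.) The Berry-Esseen
theorem~\cite[Section~XVI.5]{Fel} states that if $\tau=\|S\|_2>0$ then
\begin{equation}\label{BE}
\sup_t|\PP(S/\tau\le t)-N(t)|\le b\,\tau^{-3}\sum_i\E|\xi_i|^3
\end{equation}
with an absolute constant $b$.

\begin{lemma}\label{coupling}
Let $P,Q$ be probability measures on a countable set $\W$, and let $\Pi_1,\dots,\Pi_n$ be partitions
of $\W$, each of which refines the next. There are random elements $Z,Z'$ with laws $P,Q$ such that
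$$
\PP(Z\in G,\,Z'\in G)\ge\min(P(G),Q(G))\qquad\mbox{for all $k$ and all $G\in\Pi_k$.}
$$
\end{lemma}

\noindent{\bf Proof.} Put $\Pi_{n+1}=\{\W\}$. We pair off the mass of $P$ with that of $Q$ in
stages $k=1,\dots,n+1$. At stage $k$, for each $G\in\Pi_k$, let $P',Q'$ be the parts of $P|_G,Q|_G$
not yet used, and add $(P'\otimes Q')/\max(P'(G),Q'(G))$ to the joint law (add nothing if both
vanish). The marginals of this measure are at most $P'$ and $Q'$, and one of $P',Q'$ is used up.
Since the partitions are nested, every pair formed so far with one member in $G$ has both members
in $G$. Hence $G\times G$ now carries the mass $\min(P(G),Q(G))$. The last stage uses all the
remaining mass.\qed

\subsection{The information function and mixing}

For a finite set $F$ of non-negative integers let $I_F(x)$ be minus the logarithm of the measure
of the atom of $\A_F=\bigvee_{j\in F}T^{-j}\A$ containing $x$. Thus $I_\emptyset=0$ and $I_n=I_{[0,n)}$.

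\begin{lemma}\label{erase}
If $E\subset F$ then $\|I_F-I_E\|_w\le L\,|F\setminus E|$, where $L=K_w(\A)^{1/w}+\Gamma(w+1)^{1/w}$.
\end{lemma}

\noindent{\bf Proof.} By the triangle inequality we may assume $F=E\cup\{j\}$. For
$Y=I_F-I_E-I_{\{j\}}$ we have
$$
\E(e^Y)=\sum\mu(B\cap C)\,\frac{\mu(B)\mu(C)}{\mu(B\cap C)}\le1,
$$
the sum being over $B\in\A_E$ and $C\in T^{-j}\A$ with $\mu(B\cap C)>0$. Hence
$\mu(Y>t)\le e^{-t}$ and $\|Y^+\|_w^w\le\Gamma(w+1)$. Now use $0\le I_F-I_E\le I_{\{j\}}+Y^+$.\qed

\noindent In particular $I_n\in L^w\subset L^q$ for every $n$. The next proposition is the main step.

\begin{proposition}\label{addition}
There is a constant $C_1$ such that $d(I_{m+n},\,I_m\oplus I_n)\le C_1$ for all $m,n\ge0$.
\end{proposition}

\noindent{\bf Proof.} We may assume $m,n\ge1$. Let $\W$ be the set of all words $z_0\dots z_{m+n-1}$
in the alphabet $\A$. Let $P$ be the law on $\W$ induced by $\mu$, and let $Q$ be the product of
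the laws of the first $m$ and the last $n$ letters. For $\Delta\ge0$ let $G_\Delta(z)$ be the set of
words that agree with $z$ at all positions outside $[m,m+\Delta)$. These sets form partitions
$\Pi_\Delta$, each refining the next, with $\Pi_\Delta=\Pi_n$ for $\Delta\ge n$. For all $\Delta\ge1$,
\begin{equation}\label{variation}
\sum_{G\in\Pi_\Delta}|P(G)-Q(G)|\le2\psi(\Delta).
\end{equation}
Indeed this is~(\ref{mixing}) if $\Delta<n$, and the sum vanishes if $\Delta\ge n$.

Take $Z,Z'$ from Lemma~\ref{coupling} and put
$$
R_\Delta=\log Q(G_\Delta(Z'))-\log P(G_\Delta(Z)).
$$
Since $-\log P(\{Z\})$ and $-\log Q(\{Z'\})$ have the laws of $I_{m+n}$ and $I_m\oplus I_n$, it
suffices to bound $\|R_0\|_q$. Let $\Delta\ge1$.

\vspace{2mm}

\noindent{\bf (i)} {\it $R_0$ is close to $R_\Delta$.} Each of the variables
$$
\log\frac{P(G_\Delta(Z))}{P(\{Z\})},\qquad\log\frac{Q(G_\Delta(Z'))}{Q(\{Z'\})}
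$$
has the law of $I_F-I_{F\setminus[m,m+\Delta)}$. For the first, $F=[0,m+n)$. For the second,
$F=[m,m+n)$, because the factor coming from the first $m$ letters cancels. Their difference is
$R_0-R_\Delta$, so Lemma~\ref{erase} gives
$$
\|R_0-R_\Delta\|_w\le2L\Delta.
$$
{\bf (ii)} {\it $R_\Delta$ is rarely large.} By~(\ref{variation}) the numbers $\min(P(G),Q(G))$,
$G\in\Pi_\Delta$, add up to at least $1-\psi(\Delta)$. Call $G$ bad if one of $P(G),Q(G)$ is more
than twice the other. In that case $\min(P(G),Q(G))\le|P(G)-Q(G)|$, so the bad atoms contribute at most
$2\psi(\Delta)$ to the sum. By Lemma~\ref{coupling}, with probability at least $1-3\psi(\Delta)$ the words
$Z$ and $Z'$ lie in a common atom which is not bad, and then $|R_\Delta|\le\log2$. Hence
$$
\PP(|R_\Delta|>1)\le3\psi(\Delta).
$$
{\bf (iii)} {\it The tail of $R_0$.} By (i), (ii) and Markov's inequality, for $t\ge1$,
$$
\PP(|R_0|>t+1)\le\left(\frac{2L\Delta}t\right)^w+3\psi(\Delta).
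$$
The pair $(Z,Z')$ does not depend on $\Delta$, so we may choose $\Delta=\lceil t^{w/(p+w)}\rceil$.
The right side is then $\OO(t^{-pw/(p+w)})$, uniformly in $m$ and $n$. As $\frac{pw}{p+w}>q$
by~(\ref{exponents}), integration of the tail gives $\|R_0\|_q\le C_1$.\qed

\subsection{Entropy}

Proposition~\ref{addition} implies $|H_{m+n}-H_m-H_n|\le C_1$. Therefore $|H_{rn}-rH_n|\le rC_1$
for all $r\ge1$. Dividing by $r$ and letting $r\to\infty$ we get
\begin{equation}\label{entropy}
|H_n-nh|\le C_1.
\end{equation}
Subtracting the means in Proposition~\ref{addition} also gives
\begin{equation}\label{centred}
d(J_{m+n},\,J_m\oplus J_n)\le2C_1\qquad(m,n\ge0).
\end{equation}

\subsection{The variance}

For $n,m\ge1$ cut $[0,n)$ at the multiples of $m$ and call the pieces {\em $m$-blocks}. Let $S_{n,m}$
be a sum of independent variables, one for each $m$-block, where a block of length $\ell$
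contributes a copy of $J_\ell$. That is, if $n=rm+s$ with $0\le s<m$, then
$$
S_{n,m}=\underbrace{J_m\oplus\dots\oplus J_m}_{r}\oplus\,J_s.
$$

\begin{proposition}\label{blocks}
There is a constant $C_2$ such that $d(J_n,S_{n,m})\le C_2\sqrt{n/m}$ for all $n,m\ge1$.
\end{proposition}

\noindent{\bf Proof.} If $m\ge n$ then $S_{n,m}$ has the law of $J_n$. Let $m<n$. There are
$\lceil\frac n{2m}\rceil\le\frac nm$ blocks in $S_{n,2m}$, and each is the union of one or two
$m$-blocks. Couple its variable to the sum of the variables of these $m$-blocks as in~(\ref{centred}),
and do so independently for the different $2m$-blocks. The differences are independent, have mean zero
and have $L^q$-norm at most $2C_1$. By~(\ref{MZ}),
$$
d(S_{n,2m},S_{n,m})\le2b_qC_1\sqrt{n/m}.
$$
Apply this to $m,2m,4m,\dots$ until the block length is at least $n$, and add. Since
$\sum_{j\ge0}2^{-j/2}<\frac72$, the claim follows with $C_2=7b_qC_1$.\qed

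\noindent{\bf Proof of Theorem~\ref{CLT}~(I).} As $\|S_{n,m}\|_2^2=r\sigma_m^2+\sigma_s^2$,
Proposition~\ref{blocks} gives
$$
\left|\frac{\sigma_n}{\sqrt n}-\sqrt{\frac{r\sigma_m^2+\sigma_s^2}n}\,\right|\le\frac{C_2}{\sqrt m}.
$$
Fix $m$ and let $n\to\infty$. The square root tends to $\sigma_m/\sqrt m$, so the upper and lower
limits of $\sigma_n/\sqrt n$ both lie within $C_2/\sqrt m$ of this number. Since $m$ is arbitrary they
have a common finite value $\sigma$, and
\begin{equation}\label{variance}
|\sigma_m-\sigma\sqrt m|\le C_2\qquad(m\ge1).
\end{equation}
Together with~(\ref{entropy}) this proves part~(I).\qed

\subsection{Higher order moments}

Proposition~\ref{blocks} with $m=1$ and inequality~(\ref{MZ}) give
\begin{equation}\label{moments}
\|J_n\|_q\le\|S_{n,1}\|_q+C_2\sqrt n\le C_3\sqrt n,\qquad C_3=b_q\|J_1\|_q+C_2.
\end{equation}

\section{Proof of Theorem~\ref{CLT}~(II) (rate of convergence in the CLT)}

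Assume $\sigma>0$ and $q\ge3$. It is enough to consider large $n$, as the others are covered by
enlarging $C_0$. Put
$$
\varepsilon=n^{-\kappa},\qquad m=\lceil n\varepsilon^2\rceil,\qquad S=S_{n,m},\qquad\tau=\|S\|_2,
\qquad W_n=\frac{I_n-nh}{\sigma\sqrt n}.
$$
Since $0<\kappa<\frac14$ we have $\sqrt n\le m\le n$. By Proposition~\ref{blocks} and~(\ref{variance}),
$|\tau-\sigma\sqrt n|\le C_2\sqrt{n/m}+C_2$, and so
\begin{equation}\label{tau}
\tau=\sigma\sqrt n\,\big(1+\OO(m^{-1/2})\big).
\end{equation}

\noindent{\bf (A)} {\it $S/\tau$ is nearly normal.} The sum $S$ has at most $2n/m$ independent terms.
By~(\ref{moments}) each has third absolute moment at most $C_3^3m^{3/2}$. Hence~(\ref{BE})
and~(\ref{tau}) give
$$
\sup_t|\PP(S/\tau\le t)-N(t)|=\OO\big(\sqrt{m/n}\,\big)=\OO(\varepsilon).
$$

\noindent{\bf (B)} {\it $W_n$ is close to $S/\tau$.} Proposition~\ref{blocks} and~(\ref{moments})
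show that $\|S\|_q\le(C_2+C_3)\sqrt n$. By~(\ref{entropy}), Proposition~\ref{blocks} and~(\ref{tau}),
$$
d(W_n,S/\tau)\le\frac{C_1+C_2\sqrt{n/m}}{\sigma\sqrt n}
+\left|\frac1{\sigma\sqrt n}-\frac1\tau\right|\,\|S\|_q=\OO(m^{-1/2}).
$$
Realise $W_n$ and $S$ on one probability space so that this distance is attained. We have
$\varepsilon\sqrt m\ge n^{\frac12-2\kappa}$ and $q(\frac12-2\kappa)=\kappa$, so Markov's inequality yields
$$
\eta:=\PP(|W_n-S/\tau|>\varepsilon)=\OO\big((\varepsilon\sqrt m)^{-q}\big)=\OO(\varepsilon).
$$

\noindent{\bf (C)} {\it Conclusion.} For every $t$,
$$
\PP(S/\tau\le t-\varepsilon)-\eta\le\Xi_n(t)\le\PP(S/\tau\le t+\varepsilon)+\eta.
$$
By (A), (B) and $|N(t\pm\varepsilon)-N(t)|\le\varepsilon$, both outer expressions equal
$N(t)+\OO(\varepsilon)$ uniformly in $t$. Thus $\sup_t|\Xi_n(t)-N(t)|=\OO(n^{-\kappa})$.\qed

\end{document}
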